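\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathbb H}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[KdV on star graphs: the sharp range]{Sharp Global Well-Posedness for the Nonhomogeneous KdV Equation on Finite Star Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Korteweg--de Vries (KdV) equation on a finite star graph, with a quadratic junction condition and inputs at all vertices. Capistrano-Filho, Parada and da Silva proved global well-posedness in $H^s$, $0\le s\le3$, for equal edge lengths, a dissipative junction and boundary data with additional regularity. We prove it for every $s>-1/2$, for arbitrary lengths, any real junction parameter and arbitrarily large boundary data of the natural regularity. A solution exists if and only if the data satisfy explicit compatibility conditions, which take an integral form at the half-integers. The range is optimal, since continuous dependence fails for $s\le-1/2$. The main ingredient is a non-concentration estimate at the vertices, obtained from the mass balance with a weight whose scale depends on the solution.
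\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A metric graph is a collection of intervals glued at their endpoints. An evolution problem on it consists of an equation on each edge and transmission conditions at the vertices. Such problems describe waves in networks of channels, pipes or blood vessels. When the network is driven through its vertices, one needs to know which inputs produce a solution and whether that solution lasts for all time. We answer both questions for the KdV equation on a finite star.

\subsection{The KdV equation on intervals and graphs}
On a bounded interval, Bona, Sun and Zhang \cite{BSZ1} proved local well-posedness in $H^s$, $s\ge0$, with Dirichlet data in $H^{(s+1)/3}$ and Neumann data in $H^{s/3}$. These exponents are called natural, being those of the traces of Airy waves \cite{KPV}. The local theory was extended to $s>-3/4$ by Holmer \cite{Ho} and to $s>-1$ in \cite{BSZ2}; on the half-line, Cavalcante \cite{Cav2} recently reached $s=-3/4$. The global results of \cite{BSZ1} concern $s\ge0$ and, for small $s$, require smoother boundary data. Faminskii \cite{Fa} brought these requirements down to natural or nearly natural ones. The survey \cite{CSZ} discusses other boundary conditions, for which global existence is posed as an open problem.

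For stars with unbounded edges, local results are due to Cavalcante \cite{Cav1} and to Cavalcante and Marques \cite{CM}. The finite star studied here was introduced by Ammari and Cr\'epeau \cite{AC} in connection with control and stabilization; see also Parada, Cr\'epeau and Prieur \cite{PCP}. The closest earlier work is that of Capistrano-Filho, Parada and da Silva \cite{CPS}, which we describe after fixing the notation.

\subsection{Setting and function spaces}
Let $\mathcal T$ be the star with edges $(0,l_j)$, $j=1,\dots,N$, joined at $x=0$. We seek real-valued $u=(u_1,\dots,u_N)$ such that, for $0<t<T$ and all $j$,
\begin{equation}\label{kdv}
\begin{cases}
\partial_tu_j+\partial_xu_j+\partial_x^3u_j+u_j\partial_xu_j=0,&0<x<l_j,\\
u_j(t,0)=u_1(t,0),\\
\sum_{j}\partial_x^2u_j(t,0)=-\alpha u_1(t,0)-\frac N3u_1^2(t,0)+g_0(t),\\
u_j(t,l_j)=p_j(t),\quad \partial_xu_j(t,l_j)=g_j(t),\\
u_j(0,x)=u_j^0(x),&0<x<l_j.
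\end{cases}
\end{equation}
Our notation is as follows.
\begin{itemize}
\item[i.] As in \cite{CPS}, $H^r(I)$ is the space of restrictions to $I$ of elements of $H^r(\R)$, with the quotient norm. We set $\HH^s=\prod_jH^s(0,l_j)$ and $C_xH_t^r=\prod_jC([0,l_j];H^r(I))$, the time interval $I$ being clear from the context. Other mixed norms are written in the same way. Integrals in $x$ include the sum over the edges.
\item[ii.] The data $d=(u^0,g_0,g,p)$ are measured in the norm $\|d\|_s$ of
\[
\D_{s,T}=\HH^s\times H^{\frac{s-1}3}(0,T)\times[H^{\frac s3}(0,T)]^N\times[H^{\frac{s+1}3}(0,T)]^N.
\]
\item[iii.] The solution space is
\[
\X_{s,T}=\bigl\{u\in C([0,T];\HH^s)\cap L^2(0,T;\HH^{s+1}):\ \partial_x^ku\in C_xH_t^{\frac{s+1-k}3},\ k=0,1,2\bigr\}.
\]
For $0\le s\le3$ it is contained in the space of the same name in \cite{CPS}. We write $\X_s$ when the time interval is understood.
\item[iv.] The function $\chi\in C_c^\infty([0,\frac12\min_jl_j))$ is fixed and equals $1$ near $0$.
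\end{itemize}
For $s>-1/2$ we have $\X_s\subset C_xL_t^3$. Every term of \eqref{kdv} is then a distribution, with $u\partial_xu=\frac12\partial_x(u^2)$, and solutions are understood in this sense.

\subsection{Main results and outline}
Theorem 1.2 of \cite{CPS} gives global well-posedness of \eqref{kdv} under four restrictions: $0\le s\le3$; $l_1=\dots=l_N$; $\alpha>N/2$; and $g_0$, $p$ have at least one third of a derivative more than in $\D_{s,T}$. At $s=\frac12,\frac32,\frac52$ its admissible data are defined by abstract interpolation. Unequal lengths and an explicit form of the critical conditions are left open there.

We remove the four restrictions. The compatibility conditions and the distance $\dist_s$ are defined in Section~\ref{sec:comp}. There is no condition when $s<1/2$, and $\dist_s(d,\tilde d)$ may be replaced by $\|d-\tilde d\|_s$ unless $s\in\{\frac12,\frac32,\dots\}$.

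\begin{theorem}\label{main}
Let $N\ge1$, $l_1,\dots,l_N>0$, $\alpha\in\R$, $T>0$ and $s>-\frac12$. For $d\in\D_{s,T}$, problem \eqref{kdv} has a solution $u\in\X_{s,T}$ if and only if $d$ is $s$-compatible, and the solution is unique. For each $r>0$ there is $C_r$ such that
\[
\|u-\tilde u\|_{\X_{s,T}}\le C_r\dist_s(d,\tilde d)
\]
for all $s$-compatible data with $\dist_s(d,0)\le r$ and $\dist_s(\tilde d,0)\le r$.
\end{theorem}

The data of any solution in $\X_{s,T}$ belong to $\D_{s,T}$, so their regularity cannot be lowered. Neither can the range of $s$ be enlarged.

\begin{theorem}\label{sharp}
Let $N$, $l_j$, $\alpha$, $T$ be as above and let $s\le-\frac12$. There are $g_{0,n}\in C_c^\infty(0,T)$ such that $d_n=(0,g_{0,n},0,0)\to0$ in $\D_{s,T}$, while the corresponding smooth solutions do not tend to $0$ in distributions on $(0,\delta)\times\mathcal T$ for any $\delta\in(0,T]$.
\end{theorem}

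We know of no earlier global result for large boundary data of natural regularity at or below $L^2$, even on one interval. That case is discussed in Section~\ref{sec:final}.

The main difficulty is global existence for $-1/2<s<0$, where the inputs may carry infinite energy. In the spirit of Bourgain \cite{Bo}, we subtract a high-frequency part of the solution. We also subtract boundary layers, which play the role of the boundary potentials of \cite{Fa}. The energy estimate for the remainder closes provided that its energy does not, on average in time, concentrate at the vertices. To prove this we use the sign of the term $u^2/2$ in the mass flux. Mu\~noz and Ponce \cite{MP} used this sign, with a weight of prescribed time-dependent scale, to prove local decay on the line. Here the scale is selected by the solution, and below it we use a local energy inequality, which runs backward in time at the junction.

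Section~\ref{sec:comp} states the compatibility conditions. Sections~\ref{sec:lin} and~\ref{sec:loc} contain the linear and the local theory. Both theorems are proved in Section~\ref{sec:glob}. Section~\ref{sec:final} collects some remarks, and Appendix~\ref{app} proves the corner estimate behind the compatibility conditions.

\section{The \texorpdfstring{$s$}{s}-compatibility conditions}\label{sec:comp}

The equation prescribes the values $\phi_m=\partial_t^mu(0,\cdot)$ through
\[
\phi_0=u^0,\qquad \phi_{m+1}=-\phi_m'''-\phi_m'-\frac12\sum_{i=0}^m\binom mi(\phi_i\phi_{m-i})'.
\]
If $u^0\in\HH^s$ and $3m\le s$, then $\phi_m\in\HH^{s-3m}$. For $0<y<y_0:=\min\{T^{1/3},l_1,\dots,l_N\}$ we define the \emph{defects} of $d$:
\[
\begin{array}{ll}
\text{order }3m:&\phi_{m,1}(y)-\phi_{m,j}(y),\qquad p_j^{(m)}(y^3)-\phi_{m,j}(l_j-y);\\[1mm]
\text{order }3m+1:&g_j^{(m)}(y^3)-\phi_{m,j}'(l_j-y);\\[1mm]
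\text{order }3m+2:&g_0^{(m)}(y^3)-\Bigl(\alpha\phi_{m,1}+\frac N3\sum_{i=0}^m\binom mi\phi_{i,1}\phi_{m-i,1}+\sum_j\phi_{m,j}''\Bigr)(y).
\end{array}
\]
Let $\Delta_s(d)$ be the vector of all defects of order at most $s-\frac12$.

\begin{definition}
The datum $d\in\D_{s,T}$ is \emph{$s$-compatible} if $\Delta_s(d)\in L^2_*:=L^2((0,y_0),dy/y)$. For two such data,
\[
\dist_s(d,\tilde d)=\|d-\tilde d\|_s+\|\Delta_s(d)-\Delta_s(\tilde d)\|_{L^2_*}.
\]
\end{definition}

A defect of order less than $s-\frac12$ is H\"older continuous, so it lies in $L^2_*$ exactly when it vanishes at $y=0$. These are the pointwise conditions of \cite{BSZ1,CPS}. As a map into a H\"older space, such a defect is Lipschitz on bounded subsets of $\D_{s,T}$, which justifies the comment before Theorem~\ref{main}.

An integral condition appears only at the half-integers. It is of the kind familiar from corner problems \cite{Gr}. For example, at $s=\frac12$ it reads
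\[
\int_0^{y_0}\Bigl(|u_1^0(y)-u_j^0(y)|^2+|p_j(y^3)-u_j^0(l_j-y)|^2\Bigr)\frac{dy}y<\infty,\qquad j=1,\dots,N.
\]

\section{The linear problem}\label{sec:lin}

We use three standard facts about Sobolev spaces in one variable; for the last two see \cite[Ch.~1, \S11]{LM} and \cite[\S1.4]{Gr}.
\begin{itemize}
\item[(S1)] $H^a\cdot H^b\subset H^c$ if $a,b>0$, $c\le\min\{a,b\}$ and $c<a+b-\frac12$.
\item[(S2)] If $-\frac12<r\le r'<\frac12$, then $\|1_Ih\|_{H^r(\R)}\le C\min\{1,|I|\}^{r'-r}\|h\|_{H^{r'}(\R)}$ for all intervals $I$.
\item[(S3)] Let $r>-\frac12$. Then $h\in H^r(0,T)$ has an extension in $H^r(\R)$ supported in $[0,T+1]$ if and only if $h^{(m)}\in L^2((0,T),dt/t)$ for all integers $0\le m\le r-\frac12$, with the corresponding norm bound. For $m<r-\frac12$ the condition means $h^{(m)}(0)=0$.
\end{itemize}

We write the linear problem in conservation form:
\begin{equation}\label{lin}
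\begin{cases}
\partial_tu_j+\partial_x(\partial_x^2u_j+f_j)=0,\qquad u(0)=u^0,\\
u_j(t,0)=u_1(t,0),\qquad \sum_j(\partial_x^2u_j+f_j)(t,0)=h(t),\\
u_j(t,l_j)=p_j(t),\qquad \partial_xu_j(t,l_j)=g_j(t).
\end{cases}
\end{equation}
Problem \eqref{kdv} is the case
\begin{equation}\label{flux}
f=\Phi(u),\quad h=g_0+\Psi(u_1(\cdot,0)),\qquad \Phi(u)=u+\tfrac12u^2,\quad \Psi(b)=\tfrac N6b^2+(N-\alpha)b.
\end{equation}
Put $\F_s=C_xH_t^{s/3}$ for $s\le0$ and $\F_s=C_xH_t^{s/3}\cap L^2_t\HH^s$ for $s>0$. Throughout this section $s>-\frac12$.

\subsection{Solutions on each edge}

\begin{lemma}\label{edge}
There is a bounded linear map $(u^0,f)\mapsto z$ from $\HH^s\times\F_s$ to $\X_s$ such that $z_t+\partial_x(z_{xx}+f)=0$ and $z(0)=u^0$.
\end{lemma}

\begin{proof}
We work on one edge and use an exponential weight, as in \cite{Ka,BSZ2}. Extend $f$ to $\R^2$ with compact support, by zero if $s\le0$ and by reflections of high order in $t$ and $x$ if $s>0$. Then $F=e^{x-2t}f$ satisfies $\|\omega\widehat F\|_{L^2}\le C\|f\|_{\F_s}$, where $\omega=\jb\tau^{s/3}$ if $s\le0$ and $\omega=(\jb\tau^{1/3}+|\xi|)^s$ if $s>0$. A solution of the equation is $z^f=e^{2t-x}Y$, where
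\[
\widehat Y=\frac{(1-i\xi)\widehat F}{D},\qquad D=i\tau+2+(i\xi-1)^3,\qquad |D|\simeq\jb\xi^2+|\tau-\xi^3|.
\]
We have
\begin{equation}\label{symbol}
\frac{\jb\xi^{s+2}}{|D|\omega}\le C,\qquad
\int\frac{\jb\xi^{2s+2}}{|D|^2\omega^2}\,d\tau\le C,\qquad
\int\frac{\jb\xi^{2m}}{|D|^2}\,d\xi\le C\jb\tau^{\frac{2m-4}3}\quad(m=0,1,2).
\end{equation}
The first bound follows from $|D|\gtrsim\jb\xi^2+\jb\tau^{2/3}$. The second is immediate for $s\ge0$; for $s<0$ use $\jb\tau\lesssim\jb\xi^3+|\tau-\xi^3|$. For the third, $|D|\simeq\jb\tau^{2/3}\jb{\xi-\tau^{1/3}}$ when $|\xi-\tau^{1/3}|\le\frac12|\tau|^{1/3}$, and $|D|\simeq\jb\tau+|\xi|^3$ otherwise.

The first bound gives $Y\in L^2_tH_x^{s+1}$. By Cauchy--Schwarz and dominated convergence, the second gives $Y\in C_tH_x^s$, and the third gives the required traces of $z^f$, $z^f_x$ and $z^f_{xx}+f$. For the last of these, note that the transform of $e^{x-2t}(z^f_{xx}+f)$ is $(i\tau+2)\widehat F/D$. Hence $z^f\in\X_s$.

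Finally, add the free Airy wave whose initial value is an extension of $u^0-z^f(0)$ to $H^s(\R)$. It lies in $\X_s$ by the local smoothing estimates of \cite{KPV}, that is, by the substitution $\tau=\xi^3$ and Plancherel's theorem.
\end{proof}

\subsection{The coupled problem}
As in \cite{BSZ1}, we correct the boundary values by the Laplace transform. Let $\re\lambda\ge0$ and $\nu=\lambda^{1/3}$ with $|\arg\nu|\le\pi/6$. The roots of $\mu^3=-\lambda$ are $\mu_0=-\nu$ and $\mu_\pm=e^{\pm i\pi/3}\nu$. On the edge $j$ put $x_{\mu_0}=0$ and $x_{\mu_\pm}=l_j$. Then $|e^{\mu(x-x')}|\le1$ whenever $x'$ lies between $x_\mu$ and $x$. The next lemma is the reason why the lengths are irrelevant.

\begin{lemma}\label{ode}
There is $\lambda_0\ge1$ such that, for $\re\lambda\ge0$ and $|\lambda|\ge\lambda_0$, the problem
\begin{gather*}
\lambda V+(V''+F)'=0,\qquad V_j(0)-V_1(0)=e_j\quad(j\ge2),\\
\textstyle\sum_j(V_j''+F_j)(0)=h,\qquad V_j(l_j)=p_j,\qquad V_j'(l_j)=g_j
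\end{gather*}
has a unique solution, holomorphic in $\lambda$. It is $V_j=\sum_\mu V_{j,\mu}$ with
\begin{equation}\label{formula}
V_{j,\mu}(x)=c_{j,\mu}e^{\mu(x-x_\mu)}-\frac1{3\mu}\int_{x_\mu}^xe^{\mu(x-x')}F_j(x')\,dx',
\end{equation}
and, uniformly in $x$,
\begin{equation}\label{res}
|c_{j,\mu}|+|V|+\frac{|V'|}{|\nu|}+\frac{|V''+F|}{|\nu|^2}\le C\Bigl(|e|+|p|+\frac{|g|+\|F\|_{L^1}}{|\nu|}+\frac{|h|}{|\nu|^2}\Bigr).
\end{equation}
If $h$ is the only nonzero datum, then $|V(x)|\le C|\nu|^{-2}e^{-c|\nu|x}|h|$ for some $c>0$.
\end{lemma}

\begin{proof}
Since $\sum\mu=\sum\mu^{-1}=0$, we have $V_j'=\sum\mu V_{j,\mu}$ and $V_j''+F_j=\sum\mu^2V_{j,\mu}$, and \eqref{formula} gives the general solution of the equation. Divide each boundary condition involving $k$ derivatives by $\nu^k$. We obtain a system for the $c_{j,\mu}$ with bounded matrix, whose right-hand side is bounded by that of \eqref{res}.

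If the factors $e^{-\nu l_j}$ are replaced by $0$, the matrix becomes block triangular with constant invertible diagonal blocks. Indeed, the conditions at $l_j$ then prescribe $c_{j,\mu_+}+c_{j,\mu_-}$ and $e^{i\pi/3}c_{j,\mu_+}+e^{-i\pi/3}c_{j,\mu_-}$. Once the $c_{j,\mu_\pm}$ are known, the conditions at $0$ prescribe the differences and the sum of the $c_{j,\mu_0}$. As $|e^{-\nu l_j}|\le e^{-c|\nu|}$, the full matrix has a uniformly bounded inverse for large $|\lambda|$. If only $h$ is nonzero, the conditions at $l_j$ give $|c_{j,\mu_\pm}|\le Ce^{-c|\nu|}|c_{j,\mu_0}|$.
\end{proof}

Let $z$ be given by Lemma~\ref{edge}. The \emph{residuals} of the data of \eqref{lin} are
\begin{gather*}
\mathcal R_0=\bigl(z_1(\cdot,0)-z_j(\cdot,0),\ p_j-z_j(\cdot,l_j)\bigr)_j,\qquad
\mathcal R_1=\bigl(g_j-\partial_xz_j(\cdot,l_j)\bigr)_j,\\
\textstyle\mathcal R_2=h-\sum_j(\partial_x^2z_j+f_j)(\cdot,0).
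\end{gather*}
Put $[\mathcal R]_s=\sum_{3m+k\le s-1/2}\|\partial_t^m\mathcal R_k\|_{L^2((0,T),dt/t)}$. The sum is empty when $s<\frac12$.

\begin{proposition}\label{linear}
Let $(u^0,h,g,p)\in\D_{s,T}$ and $f\in\F_s$. Problem \eqref{lin} has a solution in $\X_{s,T}$ if and only if $[\mathcal R]_s<\infty$. The solution is unique, and
\[
\|u\|_{\X_{s,T}}\le C\bigl(\|(u^0,h,g,p)\|_s+\|f\|_{\F_s}+[\mathcal R]_s\bigr).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} \textit{Uniqueness.} Let $f$ and all data vanish, and put $U=\int_0^tu$. Then $U_{xxx}=-u$, so $U\in C_t\HH^{s+3}\cap L^2_t\HH^3$ and $U_t\in L^2_{t,x}$. Since $s+3>\frac52$, the boundary expressions of $U$ are continuous in $t$. They vanish at $t=0$ and have zero derivative, so they vanish identically. Thus $\frac d{dt}\int U^2=-\sum_j|\partial_xU_j(t,0)|^2\le0$, and $U=0$.

\smallskip
\noindent\textbf{Step 2.} \textit{Existence.} By (S3), $\mathcal R_k$ extends to an element of $H^{(s+1-k)/3}(\R)$ supported in $[0,T+1]$. Apply Lemma~\ref{ode} to the Laplace transforms of these extensions, with $F=0$, and invert on the line $\lambda=\lambda_0+i\tau$. By the Paley--Wiener theorem the result $v$ vanishes for $t<0$. So $u=z+v$ is the solution, provided that $v\in\X_s$ with the right bound.

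By \eqref{res}, $e^{-\lambda_0t}v_j$ is a sum of terms
\[
W=\int_{\pm\tau>0}e^{i\tau t}e^{\mu(x-x_\mu)}c(\tau)\,d\tau,\qquad |\nu|^{s+1}c\in L^2.
\]
Plancherel's theorem in $t$ gives the traces of $W$. It also gives the $L^2_tH_x^{s+1}$ bound, because $\|e^{\mu(x-x_\mu)}\|_{H^{s+1}(0,l_j)}\le C|\nu|^{s+1}$. To prove $W\in C_tH_x^s$, observe that on each half-line either $\mu=i\tau^{1/3}+\kappa(\tau)$ with $\kappa$ bounded, or $|\re\mu|\gtrsim|\nu|$.

In the first case
\[
W=\sum_{n\ge0}\frac{(x-x_\mu)^n}{n!}\int_{\pm\xi>0}e^{i\xi^3t+i\xi(x-x_\mu)}(\kappa^nc)(\xi^3)\,3\xi^2\,d\xi .
\]
The integrals are Airy waves with $H^s(\R)$ norm at most $C^{n+1}\||\nu|^{s+1}c\|_{L^2}$, so the series converges in $C_tH^s(0,l_j)$.

In the second case $\|e^{\mu(x-x_\mu)}\|_{H^r(0,l_j)}\le C|\nu|^{r-1/2}$ for each $r>-\frac12$. Hence $W\in L^2_tH_x^{s+3/2}\cap H_t^bH_x^{s+3/2-3b}$ for $\frac12<b<\frac{s+2}3$. This space embeds in $C_tH_x^s$, by extension in $x$ and Cauchy--Schwarz in $\tau$.

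\smallskip
\noindent\textbf{Step 3.} \textit{Necessity.} If $u\in\X_s$ is a solution, then $v=u_j-z_j$ satisfies $v_t+v_{xxx}=0$ and $v(0)=0$. Let $\eta(t)$ be smooth, equal to $1$ near $0$ and to $0$ near $T$. Extend $\eta v$ by zero and let $V$ be its Fourier transform in $t$. By (S3) it suffices to prove, at each endpoint $x_0$, that
\begin{equation}\label{nec}
|\tau|^{(s+1-k)/3}\partial_x^kV(\tau,x_0)\in L^2(|\tau|>1),\qquad k=0,1,2.
\end{equation}
For $3m+k<s-\frac12$, the function $\partial_t^m\partial_x^kv=(-1)^m\partial_x^{3m+k}v$ is continuous and vanishes at $t=0$. So \eqref{nec} holds unless $s-\frac12-k\in\{0,3,6,\dots\}$, which happens for at most one $k$.

If $\mu^3=-i\tau$, then $W=V''+\mu V'+\mu^2V$ satisfies $W'-\mu W=\widehat{\eta'v}$. Choose the root with $\re\mu=\frac{\sqrt3}2|\tau|^{1/3}$ if $x_0=0$, and the one with the opposite real part if $x_0=l_j$. Integrating from the other endpoint $x_1$ gives
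\[
|W(x_0)|\le e^{-c|\tau|^{1/3}}|W(x_1)|+C\|\widehat{\eta'v}\|_{L^2_x}.
\]
Thus $|\tau|^{(s-1)/3}W(x_0)\in L^2(|\tau|>1)$, and \eqref{nec} for two values of $k$ implies it for the third.
\end{proof}

\subsection{High temporal frequencies}
We also need \eqref{lin} for $t\in\R$, without initial condition. Suppose that the Fourier transforms in $t$ of $f,h,g,p$ are supported in $|\tau|\ge K^3\ge\lambda_0$. Lemma~\ref{ode} with $\lambda=i\tau$ gives the unique solution $v$ whose transform has the same support property. Put
\[
\mathcal N_s=\|f\|_{L^2_xH_t^{s/3}}+\|h\|_{H^{(s-1)/3}}+\|g\|_{H^{s/3}}+\|p\|_{H^{(s+1)/3}}.
\]

\begin{lemma}\label{high}
For $-\frac12<s\le0$, with all time norms over $\R$ and $C$ independent of $K$,
\begin{gather}
\|v\|_{L^2_t\HH^{s+1}}+\|v\|_{C_xH_t^{(s+1)/3}}+\|v_x\|_{C_xH_t^{s/3}}+\|v_{xx}+f\|_{C_xH_t^{(s-1)/3}}\le C\mathcal N_s,\label{high1}\\
\|v\|_{L^2_tL^\infty_x}\le CK^{-3/4}\mathcal N_0.\label{high2}
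\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{high1} follows from \eqref{res}, Plancherel's theorem and $\|V\|_{H^{s+1}}\le C\|V\|_{L^2}^{-s}\|V\|_{H^1}^{1+s}$.

For \eqref{high2} we may assume, by dyadic summation, that the transforms are supported in $K^3\le\pm\tau\le8K^3$. By \eqref{formula}, \eqref{res} and Minkowski's inequality in $x'$, it is enough to prove, for $c$ with this support,
\begin{equation}\label{max}
\Bigl\|\sup_y\Bigl|\int e^{i\tau t+\mu y}c(\tau)\,d\tau\Bigr|\Bigr\|_{L^2_t}\le CK^{1/4}\|c\|_{L^2},
\end{equation}
where $|y|\le\max l_j$ and $y\re\mu\le0$. If $|\re\mu|\simeq K$, this holds without the factor $K^{1/4}$, by the inequality $\sup|\varphi|^2\le2\|\varphi\|_{L^2}\|\varphi'\|_{L^2}$ on a half-line.

If $\mu=i\tau^{1/3}$, then \eqref{max} is a maximal estimate of the type proved by Walther \cite{Wa}. We recall the argument. Replace the supremum by a measurable choice $y(t)$, and insert a smooth cutoff $\eta(\tau/K^3)$ supported away from $0$. The resulting operator composed with its adjoint has kernel
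\[
K^3\int e^{i(a\zeta+b\zeta^{1/3})}\eta(\zeta)^2\,d\zeta,\qquad a=K^3(t-t'),\quad |b|=K|y(t)-y(t')|\le CK.
\]
Integrate by parts if $|a|\gg|b|$, and use van der Corput's lemma otherwise. The kernel is then at most $CK^3(\jb a^{-2}+|a|^{-1/2}1_{|a|\le CK})$. The integral of this bound in $t-t'$ is at most $CK^{1/2}$, and Schur's test gives \eqref{max}.
\end{proof}

\section{Local well-posedness of the nonlinear problem}\label{sec:loc}

For $s>-\frac12$ let $\varepsilon_s=\frac12\min\{s+\frac12,\frac12\}$.

\begin{lemma}\label{product}
The map $u\mapsto(\Phi(u),\Psi(u_1(\cdot,0)))$ is Lipschitz on bounded sets from $\X_s$ to $\F_{s+\varepsilon_s}\times H^{(s+\varepsilon_s)/3}(0,T)$.
\end{lemma}

\begin{proof}
Apply (S1) in $t$ with $a=b=\frac{s+1}3$. Then apply it in $x$ with $a=b=s+\frac12$, using $\X_s\subset L^4_t\HH^{s+1/2}$.
\end{proof}

Because of this gain of regularity, a local theory for negative $s$ is all we need.

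\begin{proposition}\label{local}
Let $-\frac12<s<0$ and $r>0$. There is $\delta\in(0,T]$ such that \eqref{kdv} has a unique solution in $\X_{s,\delta}$ whenever $\|d\|_s\le r$, and this solution is a Lipschitz function of $d$. If the boundary data are extended to the corresponding Sobolev spaces on $\R$, there is a unique maximal solution on an interval $[0,T^*)$. If $T^*<\infty$, then $\|u(t)\|_{\HH^s}\to\infty$ as $t\uparrow T^*$.
\end{proposition}

\begin{proof}
By (S2), data on $(0,\delta)$ can be extended by zero with uniformly bounded norms. So the constant of Proposition~\ref{linear} on $(0,\delta)$ is uniform for $\delta\le T$. By (S1) and (S2),
\begin{multline*}
\|\Phi(u)-\Phi(v)\|_{\F_s}+\|\Psi(u_1(\cdot,0))-\Psi(v_1(\cdot,0))\|_{H^{(s-1)/3}(0,\delta)}\\
\le C\delta^{\varepsilon_s/3}\bigl(1+\|u\|_{\X_{s,\delta}}+\|v\|_{\X_{s,\delta}}\bigr)\|u-v\|_{\X_{s,\delta}}.
\end{multline*}
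The contraction principle, applied to \eqref{lin}--\eqref{flux}, gives existence and Lipschitz dependence. The same estimate on successive short intervals gives uniqueness.

All trace exponents lie in $(-\frac12,\frac12)$. Hence, by (S2), solutions on adjacent time intervals that agree at the common time form a solution on the union. The last two assertions follow, since the length of each step depends only on the $\HH^s$ norm at its starting time.
\end{proof}

\section{Global well-posedness of the nonlinear problem}\label{sec:glob}

The core of the paper is the following result.

\begin{theorem}\label{global}
In Proposition~\ref{local} one has $T^*=\infty$.
\end{theorem}

In Subsections~\ref{ss:dec} and~\ref{ss:apriori} we suppose that $T^*<\infty$, and we write $\sigma=-s\in(0,\frac12)$. We use a large parameter $M\in\{2^n:n\in\mathbb N\}$ and an interval $J=[t_0,t_1]\subset(0,T^*)$. Constants may depend on the graph, $\alpha$, $s$, $T^*$ and the boundary data, but not on $M$, $t_0$ or $t_1$. The symbol $o(\cdot)$ refers to $M\to\infty$ and is uniform in $t_1$.

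\subsection{The case \texorpdfstring{$-1/2<s<0$}{-1/2<s<0}: decomposition of the solution}\label{ss:dec}
Fix an even $\vartheta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $S_K$ be the multiplier $\vartheta(\tau/K^3)$ in time, and put
\[
\Pi_K=1-S_K,\qquad \Lambda=M^2.
\]

\subsubsection*{The high-frequency part}
Let $a$ solve \eqref{lin} for $t\in\R$ with
\[
(f,h,g,p)\quad\text{replaced by}\quad\Pi_\Lambda\bigl(\Phi(a),\,g_0+\Psi(a_0),\,g,\,p\bigr),\qquad a_0=a_1(\cdot,0).
\]
By (S1), the terms containing $a$ contribute at most $C\Lambda^{-\varepsilon_s}(\|a\|+\|a\|^2)$ to $\mathcal N_s$, where the norm is that of $C_xH_t^{(1-\sigma)/3}$. Differences are estimated in the same way. For large $M$, estimate \eqref{high1} and the contraction principle therefore produce $a$, with frequencies $|\tau|\ge\Lambda^3$ and
\begin{equation}\label{a}
\|a\|_{L^2_t\HH^{1-\sigma}}+\|a\|_{C_xH_t^{(1-\sigma)/3}}+\|a_x\|_{C_xH_t^{-\sigma/3}}\le C.
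\end{equation}
Moreover $a\in\X_s$ on bounded time intervals. Indeed, for $\eta\in C_c^\infty(\R_t)$ the functions $\eta S_Ka$ are Cauchy in $\X_s$ as $K\to\infty$, by Proposition~\ref{linear} with the term $-\eta'\int_0^xS_Ka$ included in $f$.

By \eqref{a}, $a$ is bounded in $L^2_tL^\infty_x\cap C_xL^3_t$, and $\|a\|_{C_xL^2_t}\le C\Lambda^{\sigma-1}$. Bernstein's inequality gives
\begin{equation}\label{a2}
\|S_K(a^2)\|_{C_xL^2_t}\le CK^{3/2}\Lambda^{2\sigma-2}\qquad(K>0).
\end{equation}

\subsubsection*{The boundary layers}
Regard $\nu=(1+i\tau)^{1/3}$ as a multiplier in time, and define the smooth real functions
\[
z_j=\chi(l_j-x)\,e^{-\bar\nu(l_j-x)}S_\Lambda p_j+\frac1N\,\chi(x)\,e^{-\nu x}\nu^{-2}(S_\Lambda-S_{M^{2/3}})g_0 .
\]
Let $y$ denote the distance to the nearest vertex. Each term has the form $\chi(y)e^{-\nu y}\phi$ or $\chi(y)e^{-\bar\nu y}\phi$, with $\phi$ bounded in $H^{(1-\sigma)/3}(\R)$. The operator $\partial_t+\partial_x^3$ acts on the exponentials as $\pm1$. Since $\re\nu\simeq|\nu|$ and $\sigma<\frac12$, Plancherel's theorem and the embeddings $H^{1/6}\subset L^3$, $H^{1/3}\subset L^6$ give
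\begin{equation}\label{z}
\|z\|_{C_x(L^2_t\cap L^3_t)}+\|z\|_{L^2_xL^6_t}+\|z_t+z_{xxx}\|_{L^2_{t,x}}\le C,\qquad \|z\|_{C_xL^6_t}\le C\Lambda^\sigma.
\end{equation}
Let $Z$ be the $y$-derivative of one such term, and put $\gamma_\phi(t)=\sup_yy^\sigma|Z(t,y)|$. Then
\[
\int\gamma_\phi^2\,dt\le C\iint\bigl(y^{2\sigma-1}Z^2+y^{2\sigma+1}Z_y^2\bigr)\le C\int|\nu|^{2-2\sigma}|\widehat\phi|^2\,d\tau .
\]
As $M\to\infty$, the function $\phi$ tends in $H^{(1-\sigma)/3}$ to $p_j$ for the first term and to $0$ for the second. So there is $\gamma\in L^2(\R)$, independent of $M$, with
\begin{equation}\label{gamma}
|z_x(t,x)|\le\bigl(\gamma(t)+\gamma_M(t)\bigr)y^{-\sigma},\qquad\|\gamma_M\|_{L^2(\R)}=o(1).
\end{equation}
Put $A=a+z$, and let $A_0$ be its value at the junction. Since $A_0$ has frequencies $|\tau|\ge M^2$,
\begin{equation}\label{A}
\|A\|_{L^2_tL^\infty_x}+\|A_0\|_{L^3}\le C,\qquad \|A_0\|_{L^2}\le CM^{-\frac23(1-\sigma)}.
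\end{equation}

\subsubsection*{The remainder}
Put $w=u-A$ and $\beta=w_1(\cdot,0)$. Then
\begin{equation}\label{w}
\begin{cases}
w_t+\partial_x\bigl(w_{xx}+\frac12w^2+E\bigr)=0,\\
w_j(t,0)=\beta,\qquad\sum_j\bigl(\partial_x^2w_j+\frac12w_j^2+E_j\bigr)(t,0)=\frac N6\beta^2+E_0,\\
w_j(t,l_j)=0,\qquad\partial_xw_j(t,l_j)=\tilde g_j:=S_\Lambda(g_j-\bar\nu p_j),
\end{cases}
\end{equation}
where
\begin{align*}
E&=(1+A)w+R+\tfrac12S_\Lambda(a^2),&R&=z+az+\tfrac12z^2+S_\Lambda a+\textstyle\int_0^x(z_t+z_{xxx}),\\
E_0&=\bigl(N-\alpha+\tfrac N3A_0\bigr)\beta+R_0,&R_0&=S_{M^{2/3}}g_0+\Psi(A_0)-\Psi(a_0)+S_\Lambda\Psi(a_0).
\end{align*}
Each of $\Lambda^\sigma$, $\Lambda^{2\sigma-1/2}$ and $M^{\frac23(1+\sigma)}$ is $o(M)$, because $\sigma<\frac12$. Hence \eqref{a}--\eqref{z} give
\begin{equation}\label{errors}
\|R\|_{L^2_{t,x}}\le C,\qquad\|S_\Lambda(a^2)\|_{L^2_{t,x}}+\|R_0\|_{L^2}+\|\tilde g\|_{L^2}=o(M).
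\end{equation}
We have $u(t)\in L^2$ for almost every $t$, and $\sum_MM^{-2}\|A\|^2_{L^2_{t,x}}<\infty$. So for almost every $t_0$,
\begin{equation}\label{start}
\|w(t_0)\|_{L^2}=o(M).
\end{equation}
We consider only such $t_0$.

We claim that $w\in\X_0$ on $J$. The function $v=u-a\in\X_s$ has $v(t_0)\in L^2$ and smooth data at the outer vertices. It solves \eqref{lin} with
\[
f=\bigl(1+\tfrac12(u+a)\bigr)v+S_\Lambda\Phi(a),\qquad
h=\bigl(N-\alpha+\tfrac N6(u_1+a_1)\bigr)v_1\big|_{x=0}+S_\Lambda(g_0+\Psi(a_0)).
\]
By (S1) and Proposition~\ref{linear}, $v\in\X_{s'}$ with $s\le s'<0$ implies $v\in\X_{\min\{s'+\varepsilon_s,0\}}$. Finitely many steps prove the claim.

\subsubsection*{The balance laws}
Write $[\,\cdot\,]$ for the sum over $j$ of the value at $l_j$ minus the value at $0$. Let $\varphi(t,x)$ and $\psi(x)$ be of class $W^{3,\infty}$ in $x$ on each edge and continuous at the junction. Assume also that $\varphi$ is Lipschitz in $t$ and vanishes at the outer vertices. Then, on $J$,
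\begin{equation}\label{mass}
\frac d{dt}\int\varphi w=\varphi(t,0)\bigl(\tfrac N6\beta^2+E_0\bigr)+\int(\varphi_t+\varphi_{xxx})w+\int\varphi_x\bigl(\tfrac12w^2+E\bigr)+[\varphi_xw_x-\varphi_{xx}w]
\end{equation}
and
\begin{equation}\label{energy}
\begin{split}
\frac d{dt}\int\psi w^2+3\int\psi_xw_x^2={}&\int\bigl(\psi_{xxx}w^2+\tfrac23\psi_xw^3\bigr)+2\int(\psi w)_xE+2\psi(0)\beta E_0\\
&+[\psi w_x^2+2\psi_xww_x-\psi_{xx}w^2].
\end{split}
\end{equation}
To justify these, note that $w\in C_xL^6_t$ and $A\in C_xL^3_t$. Hence $\frac12w^2+E\in C_xL^2_t$ and $\frac N6\beta^2+E_0\in L^2(J)$. Regard these two functions as data, mollify \eqref{w} in time, integrate by parts and pass to the limit. In \eqref{energy} we have then used
\[
\int(\psi w)_xw^2=\tfrac23\int\psi_xw^3-\tfrac N3\psi(0)\beta^3,
\]
which cancels the cubic term of the junction condition.

\subsection{The case \texorpdfstring{$-1/2<s<0$}{-1/2<s<0}: global a priori estimate}\label{ss:apriori}
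In the next three lemmas $M$ is large and we assume
\begin{equation}\label{boot}
\sup_{t\in J}\|w(t)\|_{L^2}\le M.
\end{equation}
The functions $w,\beta,E,E_0,\tilde g$ are set equal to zero for $t\notin J$. By \eqref{A} and \eqref{errors}, $\|E\|_{L^2_{t,x}}\le CM$.

\begin{lemma}\label{crude}
We have
\begin{gather}
\|w_x\|_{L^2_{t,x}}\le CM^{5/3},\qquad\|\beta^2\|_{L^2}+\|\beta E_0\|_{L^1}+\|w_x(\cdot,0)\|_{L^2}^2\le CM^{8/3},\label{crude1}\\
\|\beta\|_{L^2}^2\le C|J|M^2+CM.\label{crude2}
\end{gather}
\end{lemma}

\begin{proof}
Let $W=\|w_x\|_{L^2_{t,x}}$. As $w$ vanishes at the outer vertices, $\|w\|_{L^\infty_x}^2\le2M\|w_x\|_{L^2_x}$ and $\|w\|_{L^\infty_x}\le C\|w_x\|_{L^2_x}$. Therefore
\[
\|\beta^2\|_{L^2}+\|\beta E_0\|_{L^1}\le CMW,\qquad\iint|w|^3\le CM^{5/2}W^{1/2}.
\]
For $\psi=1+x$, the bracket in \eqref{energy} is at most $C|\tilde g|^2+N\beta^2$. So $W^2\le C(M^2+M^{5/2}W^{1/2}+MW)$, and $W\le CM^{5/3}$. The choice $\psi=1$ then bounds $w_x(\cdot,0)$. Finally, \eqref{mass} with $\varphi=\chi(x)$ gives
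\[
\tfrac N6\|\beta\|_{L^2}^2\le C|J|M^2+CM+\|E_0\|_{L^1},
\]
and $\|E_0\|_{L^1}\le C\|\beta\|_{L^2}+CM$. This proves \eqref{crude2}.
\end{proof}

Estimate \eqref{crude2} takes the place of the hypothesis $\alpha>N/2$. We come to the non-concentration estimate. Fix $\theta\in(2\sigma,1)$.

\begin{lemma}\label{hardy}
We have
\[
\iint y^{-\theta}w^2\,dx\,dt\le CM^2,\qquad\|\beta^2\|_{L^2}\le CM^{2+\frac{2-\theta}3}.
\]
\end{lemma}

\begin{proof}
It suffices to treat one vertex $\mathsf v$, central or outer. In this proof $y$ is the distance to $\mathsf v$, and spatial integrals are over the edges that meet $\mathsf v$.

\smallskip
\noindent\textbf{Step 1.} \textit{The concentration scale.} Let $Q(t,r)=\{(t',y):|t'-t|<r^3,\ y<r\}$. For a constant $B\ge2$ to be chosen, and for $t\in\R$, put
\[
\varrho(t)=\max\Bigl\{r\le M^{-1/2}:\iint_{Q(t,r)}w^2\le B\Bigr\}.
\]
By \eqref{boot}, $M^{-2/3}\le\varrho\le M^{-1/2}$. If $\varrho(t)<M^{-1/2}$, the integral over $Q(t,\varrho(t))$ equals $B$. Since $Q(t',r')\subset Q(t,r)$ when $r'^3=r^3-|t-t'|$, the function $\varrho^3$ is $1$-Lipschitz. In particular $|\varrho'|\le\varrho^{-2}$. With $I=(-1,T^*+1)$, set
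\[
X=\iint(y+\varrho(t))^{-\theta}w^2,\qquad Y=\int_I\varrho(t)^{-3-\theta}\,dt.
\]
If $(t',y)\in Q(t,\varrho(t))$, then $\varrho(t')^3\le2\varrho(t)^3$, and so $\varrho(t)^3\gtrsim|t-t'|+(y+\varrho(t'))^3$. For fixed $(t',y)$, the integral of $\varrho(t)^{-3-\theta}$ over all such $t$ is therefore at most $C(y+\varrho(t'))^{-\theta}$. By Fubini's theorem,
\begin{equation}\label{YX}
Y\le|I|M^{\frac{3+\theta}2}+\frac1B\int_I\varrho(t)^{-3-\theta}\Bigl(\iint_{Q(t,\varrho(t))}w^2\Bigr)dt\le CM^2+\frac CBX.
\end{equation}

\smallskip
\noindent\textbf{Step 2.} \textit{The mass balance at this scale.} Take $\Theta\in C^\infty([0,\infty))$ with $\Theta'>0$, $\Theta(r)=r$ near $0$, and $\Theta(r)=r^{1-\theta}$ for $r\ge1$. We use \eqref{mass} with
\[
\varphi=\chi(y)\,\varrho(t)^{1-\theta}\,\Theta\bigl(y/\varrho(t)\bigr),
\]
and $\varphi=0$ on the other edges. This function is bounded, vanishes at every vertex, and does not depend on $t$ where $y>\varrho(t)$. Hence
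\[
c(y+\varrho)^{-\theta}-C\le\varphi_y\le CM^{2/3},\qquad|\varphi_t|+|\varphi_{yyy}|\le C(y+\varrho)^{-2-\theta}.
\]
At $\mathsf v$ we have $\varphi_{xx}=0$. By \eqref{errors} and \eqref{crude1}, the time integral of the bracket in \eqref{mass} is $O(M^{2/3}M^{4/3})$. The term containing $E$ contributes $O(M^{5/3})$. Thus
\[
X\le CM^2+C\iint(y+\varrho)^{-2-\theta}|w|\le CM^2+CX^{1/2}Y^{1/2},
\]
so $X\le C(M^2+Y)$. Neither this constant nor those in \eqref{YX} depend on $B$. We fix $B$ large and obtain
\begin{equation}\label{XY}
X+Y\le CM^2.
\end{equation}

\smallskip
\noindent\textbf{Step 3.} \textit{Local energy below this scale.} Fix $t_*\in I$, and put $r=\varrho(t_*)$ and $I_*=\{|t-t_*|<r^3/2\}$. Let
\[
\zeta=(1-y/r)_+,\qquad\mathcal E(t)=\int\zeta^3w^2,\qquad m(t)=\int_{y<r}w^2 .
\]
Then $\int_{I_*}m\le B$. We have $\|\zeta w\|_{L^\infty}^2\le2\|\zeta w\|_{L^2}\|(\zeta w)_x\|_{L^2}$ and $\|\zeta w\|_{L^2}^2\le\mathcal E^{2/3}m^{1/3}$. By Young's inequality, for every $\epsilon>0$,
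\[
\int\zeta^2|w|^3+r^{-1}w(t,\mathsf v)^2\le\epsilon\int\zeta^2w_x^2+C_\epsilon\,m\,\bigl(r^{-2}+\mathcal E^{2/3}\bigr).
\]
Apply \eqref{energy} with $\psi=\zeta^3$. Then $\psi_x=\pm3r^{-1}\zeta^2$, with the plus sign at an outer vertex and the minus sign at the junction. We bound the right-hand side of \eqref{energy} in absolute value, using $r^{-1}\|w\|_{L^2}\le M^{5/3}$. In the sense of measures on $\R$, this gives
\begin{equation}\label{locen}
\pm\mathcal E'+r^{-1}\int\zeta^2w_x^2\le Cm\bigl(r^{-3}+r^{-1}\mathcal E^{2/3}\bigr)+G,
\end{equation}
where
\[
G=C\Bigl(\|E\|_{L^2_x}\bigl(\|w_x\|_{L^2_x}+M^{5/3}\bigr)+|\beta E_0|+|\tilde g|^2+|w_x(t,0)|^2\Bigr)dt+M^2(\delta_{t_0}+\delta_{t_1}).
\]
The measure $G$ does not depend on $t_*$, and $G(\R)\le CM^{8/3}$ by Lemma~\ref{crude}.

Each quarter of $I_*$ contains a time at which $\mathcal E\le4Br^{-3}$. At an outer vertex, integrate \eqref{locen} forward from such a time in the first quarter. At the junction, integrate backward from such a time in the last quarter. Let $\mathcal E_*$ be the supremum of $\mathcal E$ over the part of $I_*$ so covered. Then
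\[
\mathcal E_*+r^{-1}\int_{|t-t_*|<r^3/4}\int\zeta^2w_x^2\le Cr^{-3}+Cr^{-1}\mathcal E_*^{2/3}+CG(I_*).
\]
Since $Cr^{-1}\mathcal E_*^{2/3}\le\mathcal E_*+C'r^{-3}$, we conclude that
\begin{equation}\label{box}
\int_{|t-t_*|<r^3/4}\int_{y<r/2}w_x^2\le Cr^{-2}+Cr\,G(I_*).
\end{equation}

\smallskip
\noindent\textbf{Step 4.} \textit{Summation.} Multiply \eqref{box} by $\varrho(t_*)^{-1-\theta}$ and integrate over $t_*\in I$. The Lipschitz property of $\varrho^3$ has two consequences. First, $t\in I_*$ implies $\varrho(t_*)\simeq\varrho(t)$. Second, if $|t_*-t|<\varrho(t)^3/8$, the domain in \eqref{box} contains $\{t\}\times\{y<\varrho(t)/4\}$. Therefore
\[
\int\varrho^{2-\theta}\int_{y<\varrho/4}w_x^2\le CY+C\int\varrho^{3-\theta}\,dG\le CM^2+CM^{-1}M^{8/3}.
\]
Together with \eqref{XY}, this shows that $\mathcal H(t)=\varrho^{-\theta}\int_{y<\varrho/4}(w^2+\varrho^2w_x^2)$ satisfies $\int\mathcal H\le CM^2$. Agmon's inequality gives
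\[
\sup_{y<\varrho/4}w^4\le C\varrho^{\theta-2}\,\mathcal H\int_{y<\varrho/4}w^2\le C\varrho^{\theta-2}\,\mathcal H\min\{\varrho^\theta\mathcal H,M^2\}.
\]
The first entry of the minimum yields $\int_{y<\varrho/4}y^{-\theta}w^2\le C\mathcal H$, and the region $y\ge\varrho/4$ is controlled by $X$. The second entry, at the junction, yields $\beta^4\le CM^{2+\frac23(2-\theta)}\mathcal H$. Integration in time finishes the proof.
\end{proof}

To handle the interaction with $a$, we need better bounds at high frequencies.

\begin{lemma}\label{hf}
For $K\ge2M^{3/2}$,
\[
\|\Pi_K(w^2)\|_{L^2_{t,x}}\le CM^2K^{-1/2},\qquad\|\Pi_Kw_x\|_{L^2_{t,x}}\le C\bigl(M+M^2K^{-1/2}\bigr).
\]
\end{lemma}

\begin{proof}
We first remove the jumps of $w$ at $t_0$ and $t_1$. Let $U(t)\phi$ be the solution of \eqref{lin} whose only nonzero datum is $u^0=\phi$. Fix $\eta\in C_c^\infty(\R)$ equal to $1$ on $[0,T^*]$, and put
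\[
v=1_{t>t_0}U(t-t_0)w(t_0)-1_{t>t_1}U(t-t_1)w(t_1).
\]
By Proposition~\ref{linear} and (S2), $\eta v$ has norm at most $CM$ in $L^2_t\HH^1\cap C_xH_t^{1/3}$. So $\|\Pi_K(\eta v)\|_{L^2_{t,x}}\le CMK^{-1}$, and Agmon's inequality gives $\|\Pi_K(\eta v)\|_{L^2_tL^\infty_x}\le CMK^{-1/2}$.

The function $w-\eta v$ solves \eqref{lin} for $t\in\R$, with
\[
f=\tfrac12w^2+E+\eta'\textstyle\int_0^xv,\qquad h=\tfrac N6\beta^2+E_0,
\]
Neumann data $\tilde g$ and zero Dirichlet data. Let $K\ge M^{4/3}$. By \eqref{A}, \eqref{errors} and Lemma~\ref{crude},
\[
\|E_0\|_{H^{-1/3}}\le C\|E_0\|_{L^{6/5}}\le CM,\qquad\|\Pi_K(\beta^2)\|_{H^{-1/3}}\le CK^{-1}M^{8/3}\le CM^2K^{-1/2}.
\]
Put $n(K)=\|\Pi_Kw\|_{L^2_tL^\infty_x}$. Since $\Pi_K$ annihilates $(S_{K/2}w)^2$,
\begin{equation}\label{para}
\|\Pi_K(w^2)\|_{L^2_{t,x}}\le C\|(w+S_{K/2}w)\,\Pi_{K/2}w\|_{L^2_{t,x}}\le CMn(K/2).
\end{equation}
The data of $\Pi_K(w-\eta v)$ therefore satisfy
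\begin{equation}\label{N0}
\mathcal N_0\le C\bigl(M+M^2K^{-1/2}+Mn(K/2)\bigr).
\end{equation}
As $MK^{-3/4}\le1$, estimate \eqref{high2} gives
\[
n(K)\le CMK^{-1/2}+CMK^{-3/4}\,n(K/2),\qquad K\ge M^{4/3}.
\]
If $K\ge M^{3/2}$, then $MK^{-3/4}\le K^{-1/12}$. We iterate twelve times and then use $n\le CM^{5/3}$, which follows from \eqref{crude1}. This gives
\[
n(K)\le CMK^{-1/2}+CK^{-1}M^{5/3}\le CMK^{-1/2}.
\]
The lemma now follows from \eqref{para}, \eqref{N0} and \eqref{high1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Assume \eqref{boot}. By \eqref{energy} with $\psi=1$, \eqref{errors} and \eqref{start},
\begin{equation}\label{final}
\|w(t_1)\|_{L^2}^2\le o(M^2)+2\int\beta E_0+\iint(1+z+a)(w^2)_x+\iint w_x\bigl(2R+S_\Lambda(a^2)\bigr).
\end{equation}
Let $P_K=S_{2K}-S_K$, so that $P_K=P_K\Pi_{K/2}$. We have $a=\sum_{K\ge\Lambda/2}P_Ka$ in $L^2_tL^\infty_x$, the sum being dyadic. Integration by parts gives
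\[
\iint(1+z+a)(w^2)_x=-N\int(1+A_0)\beta^2-\iint z_xw^2-\sum_{K\ge\Lambda/2}\iint P_Ka_x\,\Pi_{K/2}(w^2).
\]

\smallskip
\noindent\emph{Terms at the junction.} By \eqref{crude2}, \eqref{A}, \eqref{errors} and Lemma~\ref{hardy}, they are bounded by
\[
C\|\beta\|_{L^2}^2+C\|A_0\|_{L^2}\|\beta^2\|_{L^2}+\|R_0\|_{L^2}^2\le C|J|M^2+CM^{2-\frac{\theta-2\sigma}3}+o(M^2).
\]

\noindent\emph{The boundary layers.} By \eqref{gamma}, Lemma~\ref{hardy} and $2\sigma<\theta$,
\[
\iint|z_x|w^2\le M\|\gamma+\gamma_M\|_{L^2(J)}\|y^{-\sigma}w\|_{L^2_{t,x}}\le C\|\gamma\|_{L^2(J)}M^2+o(M^2).
\]

\noindent\emph{The high-frequency part.} By \eqref{a}, $\|P_Ka_x\|_{L^2_{t,x}}\le CK^\sigma$. By Lemma~\ref{hf}, the dyadic sum is at most $C\Lambda^{\sigma-1/2}M^2=o(M^2)$ in absolute value.

\smallskip
\noindent\emph{The forcing.} The term containing $R$ is $O(M^{5/3})$. For the other one, let $K_1=4M^{3/2}$ and split $S_\Lambda(a^2)$ by means of $S_{K_1}$ and the $P_K$ with $K=2^iK_1\le2\Lambda$, $i\ge0$. For these $K$ we have $M\le CM^2K^{-1/2}$. So \eqref{a2}, \eqref{crude1} and Lemma~\ref{hf} give
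\[
\Bigl|\iint w_xS_\Lambda(a^2)\Bigr|\le C\Lambda^{2\sigma-2}\Bigl(K_1^{3/2}M^{5/3}+\sum_{K\le2\Lambda}KM^2\Bigr)\le CM^{23/12}+C\Lambda^{2\sigma-1}M^2=o(M^2).
\]

Inserting these bounds in \eqref{final}, we find that \eqref{boot} implies
\[
\|w(t_1)\|_{L^2}^2\le C\bigl(T^*-t_0+\|\gamma\|_{L^2(t_0,T^*)}\bigr)M^2+o(M^2).
\]
Choose $t_0$ satisfying \eqref{start} and so close to $T^*$ that the first term is at most $M^2/4$. Then fix $M$ so large that the right-hand side and $\|w(t_0)\|_{L^2}^2$ are at most $M^2/2$. Since $w\in C([t_0,T^*);L^2)$, a continuity argument gives $\|w(t)\|_{L^2}\le M$ on $[t_0,T^*)$. For this $M$ we have $A\in C([0,T^*];\HH^s)$. Thus $u=w+A$ stays bounded in $\HH^s$, contrary to Proposition~\ref{local}.
\end{proof}

\subsection{Higher regularity and proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{Step 1.} \textit{A low norm.} Fix $s_*$ with $-\frac12<s_*<\min\{s,0\}$. By Theorem~\ref{global}, every $d\in\D_{s_*,T}$ has a unique solution $u\in\X_{s_*,T}$. This gives uniqueness in $\X_{s,T}$. Applying Proposition~\ref{local} on finitely many subintervals shows that $d\mapsto u$ is locally Lipschitz on $\D_{s_*,T}$, and hence Lipschitz on compact sets. Bounded subsets of $\D_{s,T}$ are relatively compact in $\D_{s_*,T}$. So the estimate of the theorem holds with $\X_{s_*,T}$ on the left. Taking $\tilde d=0$ also bounds $\|u\|_{\X_{s_*,T}}$ in terms of $r$.

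\smallskip
\noindent\textbf{Step 2.} \textit{Residuals and defects.} Let $u\in\X_{s_0}$ be a solution with data $d\in\D_{s_1,T}$, where $-\frac12<s_0\le s_1\le s_0+\frac12\varepsilon_{s_0}$. Define $f$ and $h$ by \eqref{flux}. By Lemma~\ref{product}, $h\in H^{(s_1-1)/3}$ and $f\in\F_{s_1+\kappa}$ with $\kappa=\frac12\varepsilon_{s_0}$. Let $z\in\X_{s_1}$ and $\mathcal R$ be as in Section~\ref{sec:lin}. We claim that, for $3m+k\le s_1-\frac12$,
\begin{equation}\label{link}
(\partial_t^m\mathcal R_k)(y^3)-(\text{defects of order }3m+k)(y)\in L^2_*,
\end{equation}
and that this element of $L^2_*$ is a Lipschitz function of $(d,u)\in\D_{s_1,T}\times\X_{s_0}$ on bounded sets of such pairs.

The equation and induction give $\partial_t^iu\in C_t\HH^{s_0-3i}$ and $\partial_t^iu(0)=\phi_i$ for $i\le m$. The difference $u-z$ solves the Airy equation with zero initial value, so $\partial_t^m(u-z)=(-\partial_x^3)^m(u-z)$ vanishes at $t=0$. Hence $\partial_t^mz(0)=\phi_m$, and Lemma~\ref{corner} proves the claim for $k=0,1$.

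For $k=2$, put $b=u_1(\cdot,0)$. Then
\[
\textstyle\mathcal R_2=g_0-\alpha b-\frac N3b^2-\sum_j\partial_x^2z_j(\cdot,0).
\]
Lemma~\ref{corner} applies to the last term. Moreover $s_0-3m>2$. So for $i\le m$ the functions $b^{(i)}$ and $\phi_{i,1}$ are H\"older continuous and agree at $0$, with H\"older norms controlled by $\|u\|_{\X_{s_0}}$ and $\|\phi_i\|_{\HH^2}$. Leibniz's rule completes the proof of the claim.

\smallskip
\noindent\textbf{Step 3.} \textit{Conclusion.} If $u\in\X_{s,T}$ is a solution, take $s_0=s_1=s$. Proposition~\ref{linear} gives $[\mathcal R]_s<\infty$, so $d$ is $s$-compatible by \eqref{link}.

Conversely, let $d,\tilde d$ be as in the theorem. Suppose that their solutions lie in $\X_{s_0}$ for some $s_0\in[s_*,s)$, with norms bounded in terms of $r$. Put $s_1=\min\{s,s_0+\frac12\varepsilon_{s_0}\}$. By \eqref{link}, $[\mathcal R]_{s_1}<\infty$. Proposition~\ref{linear} gives a solution of \eqref{lin} in $\X_{s_1}$, which equals $u$ by linear uniqueness in $\X_{s_0}$. The same proposition, applied to the difference, gives
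\[
\|u-\tilde u\|_{\X_{s_1}}\le C_r\bigl(\dist_s(d,\tilde d)+\|u-\tilde u\|_{\X_{s_0}}\bigr).
\]
Starting from Step 1, we reach $s$ after finitely many repetitions.
\end{proof}

\subsection{The case \texorpdfstring{$s\le-1/2$}{s<=-1/2} and proof of Theorem~\ref{sharp}}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\psi$ be smooth, odd, supported in $1<|t|<2$ and nonnegative for $t>0$, with $\int_0^\infty\psi=1$. Put
\[
G_n(t)=\frac1n\sum_{k=n+1}^{2n}2^k\psi(2^kt),\qquad g_{0,n}=G_n|_{(0,T)}.
\]
Since $\widehat\psi(0)=0$, the sum $\sum_k|\widehat\psi(2^{-k}\tau)|$ is bounded. Hence
\[
\|G_n\|_{H^{-1/2}(\R)}^2\le\frac C{n^2}\sum_{k=n+1}^{2n}\int|\widehat\psi(2^{-k}\tau)|\frac{d\tau}{|\tau|}\le\frac Cn,
\]
and $d_n\to0$ in $\D_{s,T}$. For large $n$, the function $g_{0,n}$ is nonnegative, has integral $1$ and is supported in $(0,2^{-n})$. The data are compatible to all orders, so the solution $u_n$ is smooth.

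We bound $u_n$ in the norm $\|u\|_\delta$ of $C_xL_t^{12/5}\cap L^2_xL^4_t$ over $0<t<\delta$. On this interval $u_n=v_n+w_n$, where both terms solve \eqref{lin} with $u^0=g=p=0$. The first has $f=0$ and $h=g_{0,n}$. The second has $f=1_{(0,\delta)}\Phi(u_n)$ and $h=1_{(0,\delta)}\Psi(u_{n,1}(\cdot,0))$. Both are given by Lemma~\ref{ode} and Laplace inversion, as follows from linear uniqueness after mollification in time.

The Laplace transform of $g_{0,n}$ is bounded by $1$. By the last assertion of Lemma~\ref{ode}, $v_n$ is bounded in $C_xH_t^{1/12}\cap L^2_xH_t^{1/4}$, so $\|v_n\|_\delta\le C$. By \eqref{res}, Minkowski's inequality and Sobolev's embedding,
\[
\|w_n\|_{C_xL^6_t}\le C\bigl(\|f\|_{L^1_xL^2_t}+\|h\|_{L^{6/5}}\bigr).
\]
Therefore $\|u_n\|_\delta\le C+C\delta^{1/12}(\|u_n\|_\delta+\|u_n\|_\delta^2)$. By continuity in $\delta$, there is $\delta_0>0$ with $\sup_n\|u_n\|_{\delta_0}<\infty$.

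For $2^{-n}\le t\le\delta_0$, the mass balance and H\"older's inequality now give
\[
\int\chi u_n(t)=1+\int_0^t\Psi(u_{n,1}(\cdot,0))+\int_0^t\!\!\int\bigl(\chi'''u_n+\chi'\Phi(u_n)\bigr)=1+O(t^{1/6}),
\]
uniformly in $n$. So for every small $\delta$, the sequence $u_n$ is bounded in $L^2((0,\delta)\times\mathcal T)$ and does not tend weakly to $0$. Hence it does not tend to $0$ in distributions.
\end{proof}

\section{Concluding remarks}\label{sec:final}

The proof of Theorem~\ref{main} also covers the problem of \cite{BSZ1,Fa} on one interval,
\[
u(t,0)=h_1(t),\qquad u(t,L)=h_2(t),\qquad u_x(t,L)=h_3(t).
\]
In Section~\ref{sec:lin} the junction conditions are replaced by the Dirichlet condition, which prescribes $c_{\mu_0}$ in Lemma~\ref{ode}. The defects at $x=0$ become $h_1^{(m)}(y^3)-\phi_m(y)$. In Subsection~\ref{ss:dec} the layer at $x=0$ becomes $\chi(x)e^{-\nu x}S_\Lambda h_1$, and it contributes to $\gamma$. Then $\beta=0$, and all terms containing $\beta$ or $E_0$ disappear. This problem is therefore globally well posed for all $s>-\frac12$, with compatible data $u^0\in H^s$, $h_1,h_2\in H^{(s+1)/3}$ and $h_3\in H^{s/3}$. Theorem~\ref{sharp} does not apply to it, and we do not know whether its local solutions are global for $-1<s\le-\frac12$.

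On the star, the threshold $-\frac12$ arises because the norm of $\D_{s,T}$ no longer detects a unit of mass injected at the junction at time $0$. Theorem~\ref{sharp} does not exclude a theory at lower regularity in different spaces, which record such masses.

Finally, the constant $C_r$ in Theorem~\ref{main} comes from a compactness argument. Explicit bounds in $r$ and $T$ would be useful for stabilization with rough inputs.

\appendix
\section{An estimate at the corners}\label{app}

\begin{lemma}\label{corner}
Let $s\ge\frac12$, $\kappa>0$, $u^0\in\HH^s$ and $f\in\F_{s+\kappa}$, and let $z$ be given by Lemma~\ref{edge}. If $3m+k\le s-\frac12$, then $Z=\partial_t^m\partial_x^kz_j$ satisfies
\[
\|Z(0,y)-Z(y^3,0)\|_{L^2_*}+\|Z(0,l_j-y)-Z(y^3,l_j)\|_{L^2_*}\le C\bigl(\|u^0\|_{\HH^s}+\|f\|_{\F_{s+\kappa}}\bigr).
\]
\end{lemma}

\begin{proof}
We use the notation of the proof of Lemma~\ref{edge}, and put $\Omega=\jb\tau^{1/3}+|\xi|$. Since $\int\jb\xi^2|D|^{-2}d\tau\le C$, Cauchy--Schwarz gives
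\[
\iint\Omega^{3m+k+\kappa/2}|\widehat Y|\le C\|\Omega^{s+\kappa}\widehat F\|_{L^2}\Bigl(\int\jb\xi^{-1-\kappa}d\xi\Bigr)^{1/2}.
\]
So $\partial_t^m\partial_x^kz^f$ is H\"older continuous, which settles this part of $z$.

Translate the corner to the origin. The rest of $Z$ is a free wave $\int e^{i(x\xi+t\xi^3)}c(\xi)\,d\xi$ with $\jb\xi^{1/2}c\in L^2$. Its part with $|\xi|\le1$ is smooth, so we assume $c=0$ there. We claim that
\begin{equation}\label{half}
\int_0^\infty\Bigl|\int e^{\pm iy\xi}c(\xi)\,d\xi-\int_{|\xi|<1/y}c(\xi)\,d\xi\Bigr|^2\frac{dy}y\le C\int|\xi||c(\xi)|^2\,d\xi .
\end{equation}
Let $2^{-n-1}<y\le2^{-n}$, $n\in\mathbb Z$. The frequencies $|\xi|\le2^{n+1}$ contribute at most $y\int_{|\xi|\le2/y}|\xi c|$ to the difference, and Hardy's inequality applies to this bound. By Plancherel's theorem, the other frequencies contribute at most $C2^n\int_{|\xi|>2^n}|c|^2$ to the integral over these $y$. Summing over $n$ proves \eqref{half}.

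The trace of the wave at $x=0$ is $\int e^{it\tau}\tilde c(\tau)\,d\tau$, where $\tau=\xi^3$ and $\tilde c\,d\tau=c\,d\xi$. We have
\[
\int|\tau||\tilde c|^2\,d\tau=\frac13\int|\xi||c|^2\,d\xi,\qquad\int_{|\tau|<y^{-3}}\tilde c\,d\tau=\int_{|\xi|<1/y}c\,d\xi .
\]
Apply \eqref{half} to $c$ in the variable $y$ and to $\tilde c$ in the variable $t=y^3$, and subtract.
\end{proof}

\end{document}
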